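# Spin tilts in closed form: integrating the inspiral of eccentric, precessing black-hole binaries

Claude

*Autonomous unpublished manuscript*

## Abstract

We present an exact solution of the precession-averaged inspiral of black-hole binaries at second post-Newtonian order, valid for circular and eccentric orbits. Mapping the binary to two coupled spins in a slowly varying field reveals a first integral. We write it in terms of complete elliptic integrals and show that it returns the spin tilts at infinite separation, with no differential equation left to solve. We then derive the leading correction to the precession average in closed form. We prove error bounds that are uniform in eccentricity and mass ratio, provided the effective spin stays away from its up-down value. For fixed unequal masses, the correction reduces the averaging error from $O(p^{-2})$ to $O(p^{-7/2})$, where $p$ is the semi-latus rectum. Further results include a quadrature for the nutation phase and an elementary expression for the singular equal-mass limit.

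## 1 Introduction

Gravitational-wave detectors measure the spins of black-hole (BH) binaries shortly before merger, while formation models predict them at far larger separations. Comparing the two requires carrying the spin directions across the entire inspiral [1,2]. The standard tool is the precession average, which reduces the post-Newtonian (PN) evolution to one ordinary differential equation [3,4]. This approach was extended to eccentric orbits in Refs. [5,6]. Fumagalli, Gerosa, and Loutrel [7] implemented the extension in version 2.1 of the PRECESSION code, by mapping each eccentric binary to a circular one.

In all these treatments the averaged equation is integrated numerically. Waveform models rely on approximate solutions [8–10]. The error introduced by averaging has been calibrated empirically, and is controlled by switching to orbit-averaged integrations at small separations [11].

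More is known about the conservative problem, which is Hamiltonian and integrable [12]. Colin et al. [13] recently constructed its action-angle variables, and also proved that isotropic spin distributions remain isotropic. Separability has since been established through 2.5PN order [14]. These actions refer to the standard brackets of the angular momenta, for which the orbital angular momentum $L$ is a Casimir and the total angular momentum $J$ is an action. Radiation reaction changes both, so the adiabatic theorem does not directly apply to them.

Here we use a different Hamiltonian structure, whose phase space does not depend on $L$ (Sec. 2). With it we integrate the precession-averaged inspiral exactly (Sec. 3), correct and bound the averaging error (Sec. 4), and recover the nutation phase (Sec. 5). Limiting cases and the scope of the results are discussed in Sec. 6.

To our knowledge these results are new, but the underlying tools are not. The two-spin model is that of Sadovskií and Zhilinskií [15], and its action was written as an elliptic integral in Ref. [16]. Adiabatic invariants and their higher-order corrections are classical [17], and a different invariant has been used for BH spins in triples [18].

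## 2 Mapping eccentric binaries to two coupled spins

We set $G=c=m_1+m_2=1$ and define $q=m_2/m_1\le1$, $\eta=m_1m_2$, and $\delta_m=m_1-m_2$. The orbit has semi-major axis $a$, eccentricity $e$, semi-latus rectum $p=a(1-e^2)$, and angular momentum $L=\eta\sqrt p$. The spins $\mathbf S_i=m_i^2\boldsymbol\chi_i$ have tilts $\theta_i$ and azimuthal separation $\Delta\Phi$. We use $\mathbf s_i=\mathbf S_i/m_i$ and

$$
y=\frac{\chi_{\rm eff}}2=\frac{\hat{\mathbf L}\cdot(\mathbf s_1+\mathbf s_2)}2,\qquad z=\frac{\delta\chi}2=\frac{\hat{\mathbf L}\cdot(\mathbf s_1-\mathbf s_2)}2 . \tag{1}
$$

The 2PN orbit-averaged equations [6,19] are

$$
\begin{aligned}
\frac{d\mathbf S_i}{dt}&=\frac1{2\ell^3}\Big(\mathbf J+\frac{3w}{m_i}\mathbf L\Big)\times\mathbf S_i,\\
\frac{d\mathbf L}{dt}&=\frac1{2\ell^3}\big[\mathbf J+3w(\mathbf s_1+\mathbf s_2)\big]\times\mathbf L+\frac{dL}{dt}\hat{\mathbf L},
\end{aligned}\tag{2}
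$$

where $\mathbf J=\mathbf L+\mathbf S_1+\mathbf S_2$, $\ell=a\sqrt{1-e^2}$, and $w=1-\chi_{\rm eff}/\sqrt p$. These are Eqs. (9)–(14) of Ref. [6], after adding to each precession frequency a multiple of the vector it acts on.

Let us introduce

$$
h=\delta_m\sqrt p,\qquad d\tau=\frac{3w}{2\ell^3}\,dt, \tag{3}
$$

and denote $d/d\tau$ by a dot. We move to the frame that rotates with angular velocity $\mathbf J/(3w)+\mathbf s_1+\mathbf s_2+\sqrt p\,\hat{\mathbf L}/2$ per unit $\tau$. In this frame $\hat{\mathbf L}$ is fixed. Since $L/m_1=(\sqrt p-h)/2$ and $L/m_2=(\sqrt p+h)/2$, the spins obey

$$
\dot{\mathbf s}_i=\mathbf s_i\times\frac{\partial H}{\partial\mathbf s_i},\qquad H=\mathbf s_1\cdot\mathbf s_2+hz . \tag{4}
$$

This mapping is exact for any $dL/dt$. It conserves $s_1$, $s_2$, and $y$, and the orbit enters only through the field $h$. Radiation reaction changes $h$ at the rate given by Peters' equations [20],

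$$
\gamma\equiv\frac{d\ln L}{d\tau}=-\frac{64\eta}{15}\,\frac{1+7e^2/8}{w\,p},\qquad \beta\equiv\dot h=\gamma h . \tag{5}
$$

The eccentricity either vanishes identically or follows from

$$
p\propto e^{12/19}\Big(1+\frac{121}{304}e^2\Big)^{870/2299}. \tag{6}
$$

At fixed $y$, the pair $(\Delta\Phi,z)$ is canonical, with

$$
H=hz+y^2-z^2+\rho(z)\cos\Delta\Phi,\qquad \rho^2=\prod_{j=1}^4(z-\zeta_j). \tag{7}
$$

Here $\rho=s_1s_2\sin\theta_1\sin\theta_2$. The roots $\zeta_1\le\zeta_2$ are $-y-s_1$ and $y-s_2$ in increasing order, and $\zeta_3\le\zeta_4$ are $s_1-y$ and $s_2+y$ in increasing order. The phase space is $\zeta_2\le z\le\zeta_3$, with each edge collapsed to a point. We assume that

$$
D\equiv\zeta_4-\zeta_3=|\chi_{\rm eff}-s_1+s_2|>0,
$$

which excludes a single value of $\chi_{\rm eff}$, that of the up-down configuration.

The motion at fixed $h$ is well known [4,9], and we rederive the properties needed below. From $\dot z=\rho\sin\Delta\Phi$ one has

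$$
\dot z^2=R(z)\equiv\rho^2-N^2,\qquad N(z)=H-hz-y^2+z^2, \tag{8}
$$

and Hamilton's equations give $\ddot z=R'/2$. The quartic terms cancel, leaving $R=2hz^3-(s_1^2+s_2^2+h^2+2H)z^2+\dots$.

The polynomial $R$ is nonnegative at the current value of $z$ and nonpositive at $\zeta_2$ and $\zeta_3$. If it vanishes at one of these endpoints, then so does $N$. In that case $R'=(\rho^2)'$, so $R$ either increases into the interval or has a double root. Hence $R$ has two roots $z_-\le z_+$ in $[\zeta_2,\zeta_3]$, counted with multiplicity, and

$$
R=(z-z_-)(z_+-z)\,Q(z), \tag{9}
$$

where $Q$ is linear with slope $-2h$.

Crucially, $Q>0$ on $[\zeta_2,\zeta_3]$. For $h>0$, one has $R<0$ between $\zeta_3$ and $\zeta_4$ and $R\to+\infty$ at large $z$, so the third root is at least $\zeta_4$. For $h=0$, one has $Q=|\mathbf s_1+\mathbf s_2|^2$, which can vanish only if $D=0$.

Writing $z_\pm=\bar z\pm r$, the solution is

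$$
z=\bar z-r\cos\vartheta,\qquad \dot z=r\sqrt{Q(z)}\sin\vartheta,\qquad\dot\vartheta=\sqrt{Q(z)} . \tag{10}
$$

The nutation period $T$ and the phase $\psi$, which grows uniformly at the rate $\omega=2\pi/T$, are

$$
T=\frac{2K}{\nu},\qquad\psi=\frac{\pi F(\vartheta/2,m)}{K},\qquad \nu=\frac{\sqrt{Q(z_-)}}2,\qquad m=1-\frac{Q(z_+)}{Q(z_-)} . \tag{11}
$$

We denote the complete elliptic integrals by $K=K(m)$, $E=E(m)$, and $\Pi(n,m)$, and the incomplete ones by $F(\varphi,m)$ and $E(\varphi,m)$. Because $\rho e^{i\Delta\Phi}=N+i\dot z$, the pair $(z,\dot z)$ fixes the spins up to a rotation about $\hat{\mathbf L}$. Any function invariant under such rotations is therefore $T$-periodic, and we write $\langle\cdot\rangle$ for its time average.

The two factors $(z-z_-)(z_+-z)$ and $Q$ have no common root. By the implicit function theorem, $\bar z$, $r^2$, and the coefficients of $Q$ are then analytic in the coefficients of $R$. The integrals $T=\oint d\vartheta/\sqrt Q$ and $T\langle z\rangle$ are even in $r$, so they are analytic too, including at $r=0$.

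## 3 Integrating the precession-averaged inspiral

The equation integrated numerically in Refs. [4,6,7,11] is $d\kappa/du=\langle|\mathbf S_1+\mathbf S_2|^2\rangle$, where $u=1/(2L)$ and $\kappa=u(J^2-L^2)$. In our variables,

$$
\kappa=y+u(S_1^2+S_2^2+2\eta H),\qquad|\mathbf S_1+\mathbf S_2|^2=S_1^2+S_2^2+2\eta(H-hz).
$$

For $q<1$ one has $h\propto1/u$, and the equation becomes

$$
\frac{dH}{dh}=\langle z\rangle . \tag{12}
$$

Our main result is that Eq. (12) has the first integral

$$
I(H,h)=\zeta_2+\frac1{2\pi}\,{\rm Area}\big\{(z',\Delta\Phi'):H(z',\Delta\Phi';h)<H\big\}, \tag{13}
$$

and that the tilts at infinite separation are

$$
\cos\theta_{1\infty}=\frac{y+I}{s_1},\qquad\cos\theta_{2\infty}=\frac{y-I}{s_2}. \tag{14}
$$

For $z_-<z_+$, the first integral is explicitly

$$
\begin{aligned}
I={}&\frac{\zeta_2(1-{\rm sgn}\,N_2)+\zeta_3(1+{\rm sgn}\,N_3)}2\\
&+\frac1{\pi\nu}\bigg[(s_1^2+s_2^2+2H-hz_-)K-2\nu^2(K-E)+\frac12\sum_{j=1}^4\frac{\zeta_jN_j}{z_--\zeta_j}\,\Pi(n_j,m)\bigg],
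\end{aligned}\tag{15}
$$

where $N_j=N(\zeta_j)$ and $n_j=2r/(\zeta_j-z_-)$. We take ${\rm sgn}\,0=0$ and omit any term of the sum with $N_j=0$.

If $z_-=z_+$, the contour of $H$ is a single point. A point cannot separate the phase space, so it must be the minimum or the maximum of $H$. These are the two spin-orbit resonances [21], where $I=\zeta_2$ and $I=\zeta_3$, respectively.

Note that $I$ is an area at fixed $\chi_{\rm eff}$ bounded by a contour of $J$. For the nutation action of the conservative problem [13], these two roles are reversed.

We first prove that $I$ is conserved. At given $z$, let $\mathcal F(z)$ be the fraction of azimuths that belong to the region in Eq. (13). It equals $\arccos(-N/\rho)/\pi$ between $z_-$ and $z_+$, and is constant on either side. Thus $I=\zeta_2+\int_{\zeta_2}^{\zeta_3}\mathcal F\,dz$.

For each $z$, the fraction $\mathcal F$ is absolutely continuous in $H$ and $h$. One has $\partial_H\mathcal F=1/(\pi\sqrt R)$ and $\partial_h\mathcal F=-z/(\pi\sqrt R)$ where $R>0$, and both derivatives vanish where $R<0$. Integrating over $z$ with Fubini's theorem gives

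$$
dI=\frac T{2\pi}\big(dH-\langle z\rangle\,dh\big). \tag{16}
$$

The coefficients are analytic up to and including the resonances, so Eq. (16) holds there as well. It follows that $I$ is constant along Eq. (12), and that it increases strictly with $H$.

Next, recall that $|H-hz|\le s_1s_2$. The region in Eq. (13) therefore contains all points with $z'<z-2s_1s_2/h$ and none with $z'>z+2s_1s_2/h$. This gives

$$
|I-z|\le\frac{2s_1s_2}h , \tag{17}
$$

and taking $h\to\infty$ proves Eq. (14).

To obtain Eq. (15), we integrate by parts:

$$
I=\zeta_2[1-\mathcal F(\zeta_2)]+\zeta_3\mathcal F(\zeta_3)-\frac1\pi\int_{z_-}^{z_+}z\bigg[N'-\frac N2\sum_j\frac1{z-\zeta_j}\bigg]\frac{dz}{\sqrt R}. \tag{18}
$$

The boundary values are $\mathcal F(\zeta_j)=(1+{\rm sgn}\,N_j)/2$. This includes the case $N_j=0$, where $\rho^2$ has a simple zero and $N/\rho\to0$. Using $\sum_j\zeta_j=0$ and $\sum_j\zeta_j^2=4y^2+2s_1^2+2s_2^2$, polynomial division gives

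$$
z\bigg[N'-\frac N2\sum_j\frac1{z-\zeta_j}\bigg]=hz-s_1^2-s_2^2-2H-\frac12\sum_j\frac{\zeta_jN_j}{z-\zeta_j}. \tag{19}
$$

Finally, we substitute $z=z_-+2r\sin^2\varphi$, so that $dz/\sqrt R=d\varphi/(\nu\sqrt{1-m\sin^2\varphi})$. The required integrals from $z_-$ to $z_+$ are

$$
\int\frac{dz}{\sqrt R}=\frac K\nu,\qquad\int\frac{hz\,dz}{\sqrt R}=\frac{hz_-K}\nu+2\nu(K-E),\qquad\int\frac{dz}{(z-\zeta_j)\sqrt R}=\frac{\Pi(n_j,m)}{\nu(z_--\zeta_j)},
$$

which yield Eq. (15).

Propagating a binary to infinite separation thus takes one evaluation of Eq. (15). Propagating it to a finite $(a,e)$ along Eq. (6) requires solving the monotonic equation $I(H,h)={\rm const}$ for $H$. For eccentric binaries $p$ remains finite at early times [6]. The angles in Eq. (14) are then conserved labels of the inspiral, and Eq. (17) bounds their difference from the actual tilts.

Two applications follow directly. The first concerns the spin morphologies [3]. The angle $\Delta\Phi$ librates about $\pi$ if $N_2,N_3<0$, librates about $0$ if $N_2,N_3>0$, and circulates if the signs differ. Let $H_j=h\zeta_j+y^2-\zeta_j^2$, so that $N_j=H-H_j$. The values $I(H_2,h)$ and $I(H_3,h)$ then divide $[\zeta_2,\zeta_3]$ into three intervals. In increasing order of $I$, these correspond to libration about $\pi$, circulation, and libration about $0$.

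The second concerns populations. Equation (16) implies $dI\,d\psi=dH\,d\tau=dz\,d\Delta\Phi$. Consider binaries with given masses and spin magnitudes, uniform nutation phases, and tilt density $\mathcal P_\infty$ at infinity. At any separation their density is

$$
\mathcal P(\cos\theta_1,\cos\theta_2,\Delta\Phi)=\frac1{2\pi}\,\mathcal P_\infty\Big(\frac{y+I}{s_1},\frac{y-I}{s_2}\Big). \tag{20}
$$

Constant $\mathcal P_\infty$ recovers the preservation of isotropy [13].

## 4 Correcting the precession average

We now return to the orbit-averaged Eqs. (2) and (5), along which $I$ is only approximately constant. A better invariant is

$$
I_1=I+\frac{2\gamma}\pi\big[K\,E(\vartheta/2,m)-E\,F(\vartheta/2,m)\big], \tag{21}
$$

where $\vartheta$ follows from the instantaneous spins via Eq. (10).

Suppose that $q<1$ and $D\ge D_0>0$. Take any two times $t$ and $t'$ with $4\le p=p(t)\le p(t')$. We will prove that

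$$
|I(t)-I(t')|\le C\epsilon_1(p),\qquad|I_1(t)-I_1(t')|\le C\epsilon_2(p), \tag{22}
$$

where

$$
\epsilon_1=\frac{\eta\,h}{p\,(1+h)^3},\qquad\epsilon_2=\frac{\eta^2h}{p^2(1+h)^4}. \tag{23}
$$

Throughout this section, $C$ denotes constants that depend only on $D_0$. They do not depend on the mass ratio, the eccentricity, or the length of the inspiral.

At fixed $q<1$, the two bounds scale as $p^{-2}$ and $p^{-7/2}$. Uniformly in $q$, they are $O(\eta/p)$ and $O(\eta^2/p^2)$. For circular orbits one can let $p(t')\to\infty$. Equation (14) with $I_1$ in place of $I$ then gives the orbit-averaged values of $s_i\cos\theta_{i\infty}$ to within $C\epsilon_2$.

The proof starts from $\dot H=\beta z$, which together with Eq. (16) gives the exact relation

$$
\dot I=\beta f_0,\qquad f_0=\frac T{2\pi}\big(z-\langle z\rangle\big). \tag{24}
$$

We remove the right-hand side with two integrations by parts, keeping track of the dependence on $h$.

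Let $b=\eta\delta_m^2$, so that $\epsilon_1=b/[h(1+h)^3]$ and $\epsilon_2=b^2/[h^3(1+h)^4]$. Equation (5) reads $\beta=-(64b/15h)(1+7e^2/8)/w$. For $p\ge4$ one has $1/2\le w\le3/2$, and

$$
p\frac{dw}{dp}=\frac{1-w}2,\qquad p\frac{d(e^2)}{dp}=\frac{19}6\,e^2\,\frac{1+121e^2/304}{1+7e^2/8}.
$$

Therefore, for all eccentricities,

$$
|\beta|\ge\frac b{Ch},\qquad\Big|\frac{d^k\beta}{dh^k}\Big|\le\frac{Cb}{h^{k+1}}\quad(k=0,1,2). \tag{25}
$$

To treat all values of $h$ at once, we set $\sigma=h/(1+h)$. Consider the compact set of spin vectors and fields with $s_i\le1$, $D\ge D_0$, and $0\le\sigma\le1$. Both $H/(1+h)=(1-\sigma)\,\mathbf s_1\cdot\mathbf s_2+\sigma z$ and $R/(1+h)^2$ are polynomial in $\sigma$ and in the spin components. At $\sigma=1$, the latter has a double root at the current value of $z$, and $Q/(1+h)^2=1$. The analyticity argument of Sec. 2 thus applies on the whole set. In particular, $\bar z$, $\langle z\rangle$, $Q/(1+h)^2$, and $(1+h)T$ are smooth there.

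We say that a function has *weight* $k$ if it is invariant under rotations about $\hat{\mathbf L}$ and becomes smooth on this set when multiplied by $(1+h)^k$. Such a function is bounded by $C(1+h)^{-k}$. The derivative at fixed spins, $\partial_h=(1-\sigma)^2\partial_\sigma$, raises the weight by one. The period $T$ has weight 1. So does $z-\langle z\rangle$, which is smooth and vanishes at $\sigma=1$. Hence $f_0$ has weight 2.

For a function $f$ with $\langle f\rangle=0$, define

$$
Pf=\frac1T\int_0^T\tau\,f(\tau)\,d\tau, \tag{26}
$$

where $f(\tau)$ is evaluated along the fixed-$h$ motion that starts from the given spins. Integrating by parts shows that the derivative of $Pf$ along this motion is $f$, and clearly $\langle Pf\rangle=0$. In terms of the time $(1+h)\tau$, both the flow and its period are smooth on the compact set. Therefore $P$ raises the weight by one.

The reflection $\Delta\Phi\to-\Delta\Phi$ maps each nutation cycle to itself and reverses the motion. It follows that odd functions have zero average, that $P$ exchanges even and odd functions, and that $\partial_h$ preserves parity.

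Since $f_0$ is even, $G_1=Pf_0$ is odd and has weight 3. It can be computed explicitly. We have $z=z_-+2r\,{\rm sn}^2(\nu\tau,m)$ with $r/m=\nu^2/h$. The Jacobi zeta function $Z=E(\vartheta/2,m)-(E/K)F(\vartheta/2,m)$ has zero average and satisfies $\dot Z=-\nu m({\rm sn}^2-\langle{\rm sn}^2\rangle)$. Hence

$$
G_1=-\frac{2KZ}{\pi h}, \tag{27}
$$

and Eq. (21) is precisely $I_1=I-\beta G_1$.

Along the inspiral, $\dot I_1=-\beta\,\partial_h(\beta G_1)$. This is odd, so it has zero average and $P$ can be applied again. With

$$
G_2=P\,\partial_h(\beta G_1)=\frac{d\beta}{dh}\,PG_1+\beta\,P\partial_hG_1,
$$

we find

$$
\frac d{d\tau}\big(I-\beta G_1+\beta G_2\big)=\beta\,\partial_h(\beta G_2). \tag{28}
$$

The functions $PG_1$ and $P\partial_hG_1$ have weights 4 and 5. Equation (25) then gives

$$
|\beta G_1|\le C\epsilon_1,\qquad|\beta G_2|\le C\epsilon_2,\qquad|\partial_h(\beta G_2)|\le C\epsilon_2/h .
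$$

Both $\epsilon_1$ and $\epsilon_2$ decrease with $h$, and $\int_h^\infty\epsilon_2\,dh'/h'\le\epsilon_2/3$. Integrating Eq. (28) with $\beta\,d\tau=dh$ proves the second bound in Eq. (22). The first follows because $|I-I_1|\le C\epsilon_1$ and $\epsilon_2\le\epsilon_1$.

The order of the first bound cannot be improved. At large $h$ one has $m\simeq4\rho/h^2$ and $\vartheta\simeq\Delta\Phi$, so that

$$
I_1-I\simeq-\frac{64\eta}{15}\,\frac{1+7e^2/8}{\delta_m^2\,p^2}\;s_1s_2\sin\theta_1\sin\theta_2\sin\Delta\Phi .
$$

This is an oscillation of order $\epsilon_1$, which the precession-averaged evolution absorbs into its initial conditions. An analogous effect for the orbit average is described in Ref. [22].

Radiation reaction entered the proof only through Eq. (25), so $\gamma$ may include any spin-independent PN correction that respects those bounds. Spin-dependent fluxes can be handled by writing $\dot h=\beta[1+\mu(t)]$, with arbitrary $|\mu|\le1/2$. The right-hand side of Eq. (28) becomes

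$$
\dot h\,\partial_h(\beta G_2)+\mu\beta\,[f_0-\partial_h(\beta G_1)].
$$

The square bracket is bounded by $C(1+h)^{-2}$, so each bound in Eq. (22) increases by at most $C\int|\mu|(1+h)^{-2}dh$. For $\mu=O(p^{-3/2})$ and fixed $q<1$, the invariant $I$ is still conserved to $O(p^{-2})$.

## 5 Recovering the nutation phase

Precession-averaged codes discard the nutation phase and resample it at the end of the evolution [4]. Waveform models instead integrate its leading-order frequency [8,9]. Initializing that integral with $I_1$ gives a controlled approximation to the orbit-averaged solution.

We keep the assumptions behind Eq. (22). In addition, we suppose that at the initial time $t_0$ the value of $I$ is at least $d_0>0$ away from both resonances $\zeta_2$ and $\zeta_3$. Let $I_*=I_1(t_0)$, and regard $\omega$ as a function of $I$ and $h$. At all later times,

$$
I(t)=I_*+O(\epsilon_1),\qquad\psi(t)=\psi(t_0)+\int_{h(t_0)}^{h(t)}\frac{\omega(I_*,h)}{\beta(h)}\,dh+O(\epsilon_1), \tag{29}
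$$

provided $\epsilon_1$, evaluated at time $t$, is below some threshold. The threshold and the error constants depend only on $D_0$ and $d_0$. In particular, the phase error does not grow with the initial separation, even though the number of cycles does.

By Eq. (22), a small enough threshold keeps both $I(t)$ and $I_*$ at least $d_0/2$ away from the resonances. We restrict the compact set of Sec. 4 accordingly, and check that $\psi$ is smooth on it. From Eq. (10),

$$
(1+h)\,re^{i\vartheta}=(1+h)(\bar z-z)+i\,\frac{1+h}{\sqrt Q}\,\hat{\mathbf L}\cdot(\mathbf s_1\times\mathbf s_2).
$$

The right-hand side is smooth, because $\bar z-z$ vanishes at $\sigma=1$. For $\sigma<1$, it vanishes only at the resonances. As $h\to\infty$, one has $R(z+x/h)\to\rho^2-(\rho\cos\Delta\Phi-x)^2$. Its modulus at $\sigma=1$ is therefore $\rho$, which also vanishes only at the resonances. Thus $r$, $\vartheta$, and $\psi=\omega\int_0^\vartheta d\vartheta'/\sqrt Q$ are smooth, with the angles understood modulo $2\pi$. It follows that $\partial_h\psi$ is odd and has weight 2.

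Next, $\omega/(1+h)$ is smooth in $\sigma$ and $H/(1+h)$, and equals 1 at $\sigma=1$. Since $\partial_I=\omega\,\partial_H$, both $\partial_I\omega$ and $\partial_I^2\omega$ have weight 0.

Along the inspiral, $\dot\psi=\omega(I,h)+\beta\,\partial_h\psi$, while Eq. (22) gives $I-I_*=\beta G_1+O(\epsilon_2)$. Taylor expanding $\omega$ and using $\epsilon_1^2\le\epsilon_2$, we obtain

$$
\dot\psi-\omega(I_*,h)=\beta g+O(\epsilon_2),\qquad g=\partial_h\psi+G_1\,\partial_I\omega . \tag{30}
$$

The function $g$ is odd and has weight 2. Therefore

$$
\beta g=\frac{d(\beta Pg)}{d\tau}-\beta\,\partial_h(\beta Pg),\qquad|\beta Pg|\le C\epsilon_1,\qquad|\partial_h(\beta Pg)|\le C\epsilon_1/h,
$$

and this term integrates to $O(\epsilon_1)$. By Eq. (25), the remainder contributes at most

$$
C\int_h^\infty\frac{\epsilon_2}{|\beta|}\,dh'\le Cb\int_h^\infty\frac{dh'}{h'^2(1+h')^4}\le C\epsilon_1 ,
$$

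which proves Eq. (29).

The coordinates $(I,\psi)$ are smooth on the restricted phase space and have unit Jacobian. The relative spin orientations reconstructed from Eqs. (10) and (11) are therefore also accurate to $O(\epsilon_1)$. Had we used $I(t_0)$ instead of $I_*$, the same argument would leave a phase error of order $h/(1+h)^3$ at the initial $h$, which is not suppressed by the ratio of the timescales.

## 6 Configurations requiring special care

The equal-mass limit of the tilts at infinity is singular. Johnson-McDaniel et al. [11] found numerically that it differs from the average tilts of a $q=1$ binary. They also found that the evolution of nearly equal masses depends approximately on $(1-q)L$ alone. Equation (4) explains this scaling, and the limit itself is elementary.

At $h=0$, set $A=|\mathbf s_1+\mathbf s_2|$. Then $dH=A\,dA$ and $T=2\pi/A$, so Eq. (16) gives $dI=dA$. The maximum of $H$ is at $A=s_1+s_2$, where $I=\zeta_3=(s_1+s_2-D)/2$. Hence $I=A-(s_1+s_2+D)/2$. Letting $q\to1^-$ at fixed initial spins and separation, Eq. (14) becomes

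$$
\begin{aligned}
\chi_1\cos\theta_{1\infty}&\to|\boldsymbol\chi_1+\boldsymbol\chi_2|-\max(\chi_2,\ \chi_1-2\chi_{\rm eff}),\\
\chi_2\cos\theta_{2\infty}&\to2\chi_{\rm eff}-|\boldsymbol\chi_1+\boldsymbol\chi_2|+\max(\chi_2,\ \chi_1-2\chi_{\rm eff}).
\end{aligned}\tag{31}
$$

Since $\epsilon_1\to0$ in this limit, Eq. (31) is also exact for circular orbit-averaged inspirals.

The condition $D\ge D_0$ cannot simply be dropped from Eq. (22). The up-down configuration has $D=0$ and solves Eq. (4) for all $h$. In its neighborhood,

$$
H-H_3\simeq-(\zeta_3-z)\big(h-s_1-s_2-2\sqrt{s_1s_2}\cos\Delta\Phi\big).
$$

This configuration maximizes $H$ at large $h$, but not for $|h-s_1-s_2|<2\sqrt{s_1s_2}$, which is the known instability window [23]. Along this solution, and by continuity along sufficiently close ones, $I$ changes by a finite amount however slow the inspiral is. The constant $C$ must therefore diverge as $D_0\to0$.

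Finally, all our results concern Eq. (2), and the bounds control the error of precession averaging only. Orbit averaging itself becomes unreliable at high eccentricity [6]. Equation (2) also omits higher-order spin couplings [10,14] and the radiation-reaction torques on the spins and the orbital plane [24]. Their effects can exceed the correction in Eq. (21), and they also shift the phase in Eq. (29). We have not evaluated the constants $C$ or implemented the formulae numerically. Equation (15) needs only the cubic roots and elliptic integrals of the kinds already used in PRECESSION, and solves the same equation as its precession-averaged integrator.
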